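\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\W{\mathcal W}
\def\N{\mathcal N}
\def\A{\mathcal A}
\def\Q{\mathcal Q}
\def\m{\mathfrak m}
\def\e{\epsilon}
\def\p{\partial}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}

\begin{document}

\title{Heat spheres, reduced volume and entropy for Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound Ni's monotone quantity on heat spheres, and Perelman's reduced volume, from above and below by the pointed entropy. The constants depend only on the dimension. For the reduced volume the bounds have no error term, and the threshold exponent in them is optimal. We deduce a stable form of the equality case in Ni's monotonicity theorem. We also compute the limits of these quantities on ancient solutions, and at singularities of closed flows, with no Type I assumption. The main tool is an integral form of Perelman's Harnack inequality.
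\end{abstract}

\maketitle

\section{Introduction}

Mean value formulae on the level sets of a heat kernel are a source of local monotone quantities. For linear equations such formulae were proved by Watson \cite{W} and Fabes--Garofalo \cite{FG}. Ecker \cite{E} found one for mean curvature flow, and Ecker, Knopf, Ni and Topping \cite{EKNT} found one for Ricci flow. Ni \cite{N1} refined the latter by passing from heat balls to heat spheres. In this article we estimate Ni's quantity, at every scale, in terms of entropy.

Throughout, $(M^n,g(t))$, $n\ge2$, is a connected complete Ricci flow with bounded curvature on $[t_0-2T,t_0]$. We fix $x_0\in M$ and use $\tau=t_0-t\in(0,T]$. Let $\ell$ be the reduced distance from $(x_0,t_0)$, and put
\[
\hat K=(4\pi\tau)^{-n/2}e^{-\ell},\qquad \theta(\tau)=\int_M\hat K\,d\mu,\qquad \hat E_r=\{\hat K\ge r^{-n}\},\qquad \hat E_0=\emptyset .
\]
Let $\Q=|\nabla\log\hat K|^2-(\log\hat K)_\tau$. Write $\tilde\nabla$ and $d\tilde A$ for the gradient and the area element of $g(t)+dt^2$. The quantities in question are
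\[
\hat J(r)=\frac1{r^n}\int_{\{\hat K=r^{-n}\}}\frac{\Q}{|\tilde\nabla\log\hat K|}\,d\tilde A,\qquad
\hat I(a,r)=\frac1{r^n-a^n}\int_{\hat E_r\setminus\hat E_a}\Q\,d\mu\,d\tau .
\]
Since $\hat K$ is only Lipschitz, the first formula defines $\hat J$ for almost every $r$. We use its right-continuous representative, given in Proposition \ref{sphere}.

Ni's theorem \cite[Theorem 1.1]{N1}, proved where $\hat K$ is smooth, has three parts. First, $\hat J\le\hat I$ and both are non-increasing. Second, equality at two radii forces the shrinking soliton equation between the two heat spheres. Third, on a shrinking soliton, with base point at the singular time, both quantities equal $\theta$.

Perelman's other monotone quantity \cite{P} comes from the conjugate heat kernel $H=(4\pi\tau)^{-n/2}e^{-f}$ based at $(x_0,t_0)$. Set $d\nu_\tau=H\,d\mu$ and
\[
w=\tau(2\Delta f-|\nabla f|^2+R)+f-n,\qquad S=\Ric+\nabla^2f-\frac g{2\tau}.
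\]
The pointed entropy and the Nash entropy are $\W(\tau)=\int w\,d\nu_\tau$ and $\N(\tau)=\int f\,d\nu_\tau-\frac n2$. The recent regularity theory of Ricci flow \cite{HN,B1,B2} is built on them.

The relations between the two families that we know of concern limiting situations. Yokota \cite{Yo} showed that $\hat I(0,r)$ and $\theta(\tau)$ have the same limit on an ancient solution. Xu \cite{X} identified this limit with $\exp\W(\infty)$ on Type I $\kappa$-solutions. Chan, Ma and Zhang \cite[Theorem 1.1 and Corollary 1.2]{CMZ} did so whenever the solution has a smooth complete blow-down. At a singular time, densities defined by reduced volume \cite{Na,EMT,Gi} and by entropy \cite{MM} were studied under a Type I bound, or under the related growth condition of \cite{En}. For general flows, Cheng and Zhang \cite{CZ} proved by a compactness argument that $\theta$ close to $1$ implies a curvature bound.

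Our main result holds at every scale, for collapsed and non-collapsed flows alike. From now on $C$ denotes constants depending only on $n$.

\begin{theorem}\label{main}
Let $0\le a<r\le\sqrt T$ and $0<\delta\le1$.

{\rm(a)} The functions $\hat J(r)$ and $\hat I(a,r)$ are non-increasing in each variable, and
\begin{equation}\label{main1}
e^{\W(r^2)}\le e^{\N(r^2)}\le\theta(r^2)\le\hat J(r)\le\hat I(a,r)\le e^{\W(\delta r^2)}+C\delta^{1/5}.
\end{equation}

{\rm(b)} If $0<r_1^2\le\delta r_2^2$, $r_2\le\sqrt T$ and $\hat J(r_2)>C\delta^{1/5}$, then
\[
\int_{r_1^2}^{\delta r_2^2}\!\int_M2\tau\Big|\Ric+\nabla^2f-\frac g{2\tau}\Big|^2d\nu_\tau\,d\tau\le\log\frac{\hat J(r_1)}{\hat J(r_2)-C\delta^{1/5}} .
\]

{\rm(c)} If $\hat J(r_1)=\hat J(r_2)$ or $\hat I(a,r_1)=\hat I(a,r_2)$ for some $a<r_1<r_2\le\sqrt T$, then the whole flow is flat.
\end{theorem}

The monotonicity is due to \cite{N1,EKNT}. Part (a) supplements it with a two-sided estimate, and parts (b) and (c) strengthen the equality case. The upper bound in \eqref{main1} comes from a more precise theorem on the reduced volume. For $\kappa>0$ define
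\[
\A_\kappa(\tau)=\frac\kappa{\tau^\kappa}\int_0^\tau s^{\kappa-1}\W(s)\,ds=\int_0^1\W(x^{1/\kappa}\tau)\,dx .
\]
This is non-increasing in both $\tau$ and $\kappa$, and $\A_1=\N$.

\begin{theorem}\label{volume}
Let $c=\frac1{1000n}$. For every $\tau\in(0,T]$ and $\kappa\in(0,\frac12)$,
\begin{equation}\label{main2}
\A_{1/2}(\tau)\le\log\theta(\tau)\le\A_\kappa\big(c(1-2\kappa)\tau\big).
\end{equation}
In particular $e^{\N(\tau)}\le\theta(\tau)\le Ce^{\N(\tau)}$.
\end{theorem}

The threshold $\frac12$ cannot be moved on either side (Section 7). As a consequence, $\hat J$, $\hat I$ and $\theta$ tend to $\exp\W(\infty)$ on every ancient solution with bounded curvature on compact time intervals. Likewise, at every singularity of a closed flow they give the same density as the entropy. These statements extend the third part of Ni's theorem beyond solitons, and remove the blow-down hypothesis from the identity of limits in \cite{CMZ}.

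The lower bound in \eqref{main2} is a short computation. For the upper bound, we show that $\hat K/H$ is controlled by $e^{w}$ along $\mathcal L$-geodesics, and we prove that
\[
\|e^w\|_{L^p(\nu_\tau)}\le e^{\W(c\tau/p)}\qquad(p\ge1).
\]
As $p\to\infty$ this becomes Perelman's inequality $w\le0$. Pairing $wH$ with a solution of the heat equation is an idea from \cite[\S9]{P} and \cite{N2}. Bamler \cite[\S7]{B2} showed that $w$ is almost constant when the entropy is bounded and almost constant. Quantitative estimates of that kind, using auxiliary heat equations, appear in the work of Fang and Li \cite{FL}. The inequality above needs neither assumption on the entropy.

Section 2 collects known facts. Section 3 proves the Harnack inequality, Section 4 proves Theorem \ref{volume}, and Section 5 proves Theorem \ref{main}. The applications are in Section 6.

\section{Entropy and reduced distance}

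Write $\Box=\p_t-\Delta$, $\Box^*=\p_\tau-\Delta+R$ and $d=d_{g(t_0)}(x_0,\cdot)$. The maximum principle gives
\begin{equation}\label{R}
\tau R\ge-\frac n2\quad\text{on }M\times(0,T].
\end{equation}
By Shi's estimates, all derivatives of the curvature are bounded for $\tau\le T$.

The curvature bound is otherwise used only qualitatively. The kernel $H$ satisfies Gaussian bounds, and $\int d^k\,d\nu_\tau=O(\tau^{k/2})$ \cite{CTY,C}. On compact $\tau$-intervals, $f$ and all its derivatives grow at most polynomially in $d$. Indeed, the gradient estimates of \cite{CTY} and \cite[Theorem 10]{EKNT} bound $H$, on a backward parabolic cylinder of inverse polynomial size, by a multiple of its value at the center. Interior estimates then apply. These facts justify our integrations by parts, and the formula $\frac d{dt}\int v\,d\nu=\int\Box v\,d\nu$ for functions of polynomial growth.

We recall from \cite[\S9]{P} (see \cite{CTY,C} for the noncompact case) that
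\begin{equation}\label{per}
\Box^*(wH)=-2\tau|S|^2H,\qquad\W'=-2\tau\int|S|^2d\nu_\tau,\qquad\W(0+)=\N(0+)=0 ,
\end{equation}
and that $(\tau\N)'=\W$. The contracted Bianchi identity and the conjugate heat equation give, respectively,
\begin{gather}
\nabla w=2\tau\big(\operatorname{div}S-S(\nabla f)\big),\label{bianchi}\\
2f_\tau+|\nabla f|^2-R+f/\tau=w/\tau .\label{HJf}
\end{gather}
We also need the logarithmic Sobolev inequality of Hein and Naber \cite{HN}, in the form of \cite[Proposition 2.1]{CMZ}. For positive $\psi$, bounded and with bounded gradient,
\begin{equation}\label{LSI}
\operatorname{Ent}_\tau\psi:=\int\psi\log\psi\,d\nu_\tau-\int\psi\,d\nu_\tau\,\log\!\int\psi\,d\nu_\tau\le\tau\int\frac{|\nabla\psi|^2}\psi\,d\nu_\tau .
\end{equation}

By \eqref{R} and the monotonicity of $\W$,
\[
\tau\N'=\W-\N=\tau\int(|\nabla f|^2+R)\,d\nu_\tau-\frac n2\in[-n,0].
\]
Hence, as in \cite[\S5]{B1},
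\begin{equation}\label{slow}
\W(s)\le\W(\sigma)+n\Big(1+\log\frac\sigma s\Big)\qquad(0<s\le\sigma\le T).
\end{equation}
Integrating this, and using $\W(s)\le\W(\sigma)$ for $s\ge\sigma$, we get
\begin{equation}\label{AW}
\A_\kappa(\tau)\le\W(\sigma)+n\Big(1+\frac1\kappa\Big)\Big(\frac\sigma\tau\Big)^\kappa\qquad\text{for all }\sigma,\tau\in(0,T].
\end{equation}

The following properties of $\ell$ are in \cite[\S\S7, 9]{P}, \cite{Ye} and \cite{C}. It is locally Lipschitz, and smooth off the cut locus, which is closed and has measure zero. There it satisfies
\begin{equation}\label{HJ}
2\ell_\tau+|\nabla\ell|^2-R+\ell/\tau=0 ,
\end{equation}
and the minimizing $\mathcal L$-geodesics are the integral curves of $X=\p_\tau+\nabla\ell$. We have $\hat K\le H$ and $\theta(0+)=1$. The distribution
\[
\m:=-\Box^*\hat K
\]
is a nonnegative Radon measure. Finally, for some $\Lambda$ depending on the flow,
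\begin{equation}\label{growth}
\frac{d^2}{\Lambda\tau}-\Lambda\le\ell\le\Lambda\Big(1+\frac{d^2}\tau\Big),\qquad|\nabla\ell|^2+|\ell_\tau|\le\frac\Lambda\tau\Big(1+\frac{d^2}\tau\Big).
\end{equation}

\begin{lemma}\label{transport}
Let $0<\tau_1<\tau_2\le T$. Let $\varphi\ge0$ be locally Lipschitz on $M\times[\tau_1,\tau_2]$, and suppose that $(\varphi+|\tilde\nabla\varphi|)\hat K$ has Gaussian decay in $d$. Then
\begin{align}
\int_{M\times(\tau_1,\tau_2)}\varphi\,d\m
&=\int_{\tau_1}^{\tau_2}\!\!\int_M\Big[\varphi\Big(\ell_\tau+\frac n{2\tau}-R\Big)+\langle\nabla\varphi,\nabla\ell\rangle\Big]\hat K\,d\mu\,d\tau\label{tr1}\\
&=\int_{\tau_1}^{\tau_2}\!\!\int_M(X\varphi)\hat K\,d\mu\,d\tau-\Big[\int_M\varphi\hat K\,d\mu\Big]_{\tau_1}^{\tau_2}.\label{tr2}
\end{align}
In particular $\theta(\tau)=1-\m(M\times(0,\tau))$.
\end{lemma}

\begin{proof}
For compactly supported $\varphi$, \eqref{tr1} is the definition of $\m$ after one integration by parts in space. It contains no time derivative of $\varphi$. So cutoffs in time and space give the general case, by monotone convergence on the left and dominated convergence on the right. Since $\p_\tau d\mu=R\,d\mu$, \eqref{tr2} follows. The last assertion is the case $\varphi=1$.
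\end{proof}

\section{An integral Harnack inequality for the conjugate heat kernel}

In this section $\tau$ is fixed, $s$ denotes backward time, and $\|\cdot\|_p$ is the norm of $L^p(\nu_\tau)$.

\begin{theorem}\label{harnack}
For $p\ge1$ and $0<\tau\le T$ we have $\|e^w\|_p\le e^{\W(c\tau/p)}$, where $c=\frac1{1000n}$.
\end{theorem}

We first estimate the integral of $w$ against an arbitrary weight. The number $D$ below is a weighted drop of the entropy between $\sigma$ and $2\sigma$. It appears with a good sign on the left, and this will absorb the error on the right.

\begin{lemma}\label{key}
Let $0<\sigma\le\tau/4$ and $\e=4\sigma/\tau$. There is $D\ge0$ such that for every bounded measurable $\chi\ge0$,
\begin{equation}\label{keyeq}
\int\big(w-\W(\sigma)+D\big)\chi\,d\nu_\tau\le6\sqrt D\,\big(\|\chi\|_{1+\e}^2-\|\chi\|_1^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
On $[\sigma,2\sigma]$ put $\Omega(s)=(2\sigma-s)^2/\sigma^2$ and $\omega=-\Omega'$. Extend $\omega$ by zero, and let $D=\int_\sigma^{2\sigma}\Omega|\W'|\,ds$. Then
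\begin{equation}\label{omega}
\int\omega\,ds=1,\qquad\int\omega\W\,ds=\W(\sigma)-D,\qquad\omega^2=\frac{4\Omega}{\sigma^2}\ \text{ on }[\sigma,2\sigma].
\end{equation}
Both sides of \eqref{keyeq} are continuous in $\chi\in L^2(\nu_\tau)$. So we may assume that $\chi$ is smooth, positive, and constant outside a compact set. Let $\phi$ be the bounded solution of $\Box\phi=0$ with $\phi=\chi$ at $s=\tau$. Then
\[
\bar\chi:=\|\chi\|_1=\int\phi\,d\nu_s=\phi(x_0,t_0).
\]
Put $V=\|\chi\|_{1+\e}^2-\bar\chi^2$.

\emph{Step 1: the gradient of $\phi$.} We use hypercontractivity (compare \cite[\S12]{B1}). With $\beta(s)=1+4\sigma/s$, differentiation and \eqref{LSI} give
\[
\frac d{ds}\log\|\phi\|_{L^{\beta}(\nu_s)}=\frac{\beta-1}{\beta^2\int\phi^\beta d\nu_s}\Big(\int\frac{|\nabla\phi^\beta|^2}{\phi^\beta}\,d\nu_s-\frac1s\operatorname{Ent}_s\phi^\beta\Big)\ge0 .
\]
Comparing $s=4\sigma$ with $s=\tau$, we find $\int\phi^2d\nu_{4\sigma}-\bar\chi^2\le V$. The left side equals $2\int_0^{4\sigma}\int|\nabla\phi|^2d\nu_s\,ds$. The inner integral is non-decreasing in $s$, because $\Box|\nabla\phi|^2=-2|\nabla^2\phi|^2$. Therefore
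\begin{equation}\label{gradphi}
\int|\nabla\phi|^2d\nu_s\le\frac V{4\sigma}\qquad(0<s\le2\sigma).
\end{equation}

\emph{Step 2: an auxiliary heat equation.} Solve $\Box q=\omega w$ for $0\le s\le2\sigma$, with $q=0$ at $s=2\sigma$, by Duhamel's formula. The function $q$ is smooth on each side of $s=\sigma$, and its spatial derivatives are continuous across $s=\sigma$. By the Gaussian bounds and interior estimates, $q$ and its derivatives have polynomial growth. The Bochner formula along the Ricci flow and \eqref{bianchi} give
\begin{align*}
\frac d{dt}\int|\nabla q|^2d\nu_s&=\int\big(-2|\nabla^2q|^2+2\omega\langle\nabla w,\nabla q\rangle\big)\,d\nu_s\\
&=\int\big(-2|\nabla^2q|^2-4\omega s\langle S,\nabla^2q\rangle\big)\,d\nu_s\\
&\le2\omega^2s^2\int|S|^2d\nu_s=\omega^2s\,|\W'(s)| .
\end{align*}
By \eqref{omega} it follows that
\begin{equation}\label{gradq}
\int|\nabla q|^2d\nu_s\le\frac{8D}\sigma\qquad(0<s\le2\sigma).
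\end{equation}

\emph{Step 3: duality.} The integral $\int q(\phi-\bar\chi)\,d\nu_s$ vanishes at $s=2\sigma$ and tends to zero as $s\to0$. Also
\[
\Box\big(q(\phi-\bar\chi)\big)=\omega w(\phi-\bar\chi)-2\langle\nabla q,\nabla\phi\rangle .
\]
Together with \eqref{gradphi} and \eqref{gradq}, this yields
\[
\int\omega\int w(\phi-\bar\chi)\,d\nu_s\,ds=2\int_0^{2\sigma}\!\!\int\langle\nabla q,\nabla\phi\rangle\,d\nu_s\,ds\le\sqrt{32DV}.
\]
By \eqref{per}, $\int w\phi\,d\nu_s$ is non-increasing in $s$. Hence, by \eqref{omega},
\[
\int w\chi\,d\nu_\tau\le\int\omega\int w\phi\,d\nu_s\,ds\le\bar\chi\big(\W(\sigma)-D\big)+6\sqrt{DV}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Let $\sigma=c\tau/p$, so that $\e=4c/p\le\frac1{500}$. Let $D$ be given by Lemma \ref{key}, and set
\[
Y=w-\W(\sigma),\qquad L=n+70,\qquad \nu=\nu_\tau .
\]
We must show $\int e^{pY}d\nu\le1$. The choice of $c$ ensures that $16c(L+n)\le1$ and $864c\le1$.

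\emph{Large values of $Y$.} For $y>0$, apply \eqref{keyeq} to the indicator function of $\{Y>y\}$. This gives $(y+D)\,\nu(Y>y)^\e\le6\sqrt D$, and so
\begin{equation}\label{tail}
\nu(Y>y)^\e\le\min\Big\{\frac{6\sqrt D}y,\ \frac3{\sqrt y}\Big\}.
\end{equation}
The second bound also applies with $\sigma$ and $\e$ replaced by $e^{-k}\sigma$ and $e^{-k}\e$, for $k=0,1,2,\dots$. Taking $y=70$ gives
\[
\nu\big(w>\W(e^{-k}\sigma)+70\big)\le\exp(-e^k/\e).
\]
By \eqref{slow}, $\nu(Y>L+nk)\le\exp(-e^k/\e)$. Since $2p(L+n(k+1))\le2p(L+n)e^k\le e^k/(2\e)$, we obtain
\[
\int_{\{Y>L\}}e^{2pY}d\nu\le\sum_{k\ge0}\exp\Big(-\frac{e^k}{2\e}\Big)\le1 .
\]
The Cauchy--Schwarz inequality and \eqref{tail} now give
\begin{equation}\label{large}
\int_{\{Y>L\}}e^{pY}d\nu\le\nu(Y>L)^{1/2}\le\nu(Y>L)^{2\e}\le\tfrac14\min\{D,1\}.
\end{equation}

\emph{The remaining values.} Put $Y_1=\min\{Y,L\}$ and $Z=\int e^{pY_1}d\nu$. By \eqref{large} it suffices to show that $Z\le1-\frac14\min\{D,1\}$. We may therefore assume $Z\ge\frac12$.

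Let $\chi=e^{pY_1}/Z$ and $E=\int\chi\log\chi\,d\nu\ge0$. Then $\int\chi\,d\nu=1$ and $\chi^\e\le2^\e e^{4cL}\le2$. For $x>0$ with $x^\e\le2$, a comparison of second derivatives shows that
\[
x^{1+\e}-1-(1+\e)(x-1)\le4\e\,(x\log x-x+1).
\]
So the number $b=\int\chi^{1+\e}d\nu\in[1,2]$ satisfies $b-1\le4\e E$. Hence
\[
\|\chi\|_{1+\e}^2-1\le b^2-1\le12\e E .
\]
By Lemma \ref{key},
\[
\int Y_1\chi\,d\nu\le\int Y\chi\,d\nu\le-D+6\sqrt{12\e DE}\le-\frac D2+216\,\e E .
\]
Consequently
\[
\log Z=p\int Y_1\chi\,d\nu-E\le-\frac{pD}2+(864c-1)E\le-\frac D2 .
\]
Thus $Z\le e^{-D/2}\le1-\frac14\min\{D,1\}$.
\end{proof}

\section{Comparison theorem for the reduced volume}

Let $u=\ell-f\ge0$ and $h=e^{-u}=\hat K/H$, so that $\theta(\tau)=\int h\,d\nu_\tau$. Subtracting \eqref{HJf} from \eqref{HJ} gives, almost everywhere,
\begin{equation}\label{ueq}
2\tau\big(u_\tau+\langle\nabla f,\nabla u\rangle\big)+\tau|\nabla u|^2=2\tau Xu-\tau|\nabla u|^2=-(u+w).
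\end{equation}
The first form gives the lower bound in Theorem \ref{volume}. The second gives the upper bound, in the following stronger version.

\begin{proposition}\label{Lp}
For $p>1$ and $\kappa=\frac{p-1}{2p}$ we have $\log\|\hat K/H\|_{L^p(\nu_\tau)}\le\A_\kappa(c\tau/p)$.
\end{proposition}

\begin{proof}
Let $Z(\tau)=\int h^p\,d\nu_\tau=\int h^{p-1}\hat K\,d\mu$. This is locally Lipschitz and lies in $(0,1]$. Apply \eqref{tr2} to $\varphi=h^{p-1}$, and use $\m\ge0$ and \eqref{ueq}. For almost every $\tau$ we get
\[
Z'\le-(p-1)\int(Xu)\,h^p\,d\nu_\tau\le\frac{p-1}{2\tau}\int(u+w)\,h^p\,d\nu_\tau .
\]
Put $y=\frac1p\log Z$. Jensen's inequality for the probability measure $Z^{-1}h^p\,d\nu_\tau$ gives
\[
\int(u+w)\frac{h^p}Z\,d\nu_\tau=\frac1p\int\log\Big(\frac{e^{pw}}{h^p}\Big)\frac{h^p}Z\,d\nu_\tau\le\log\|e^w\|_{L^p(\nu_\tau)}-y .
\]
By Theorem \ref{harnack}, $\tau y'\le\kappa\big(\W(c\tau/p)-y\big)$. Equivalently,
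\[
(\tau^\kappa y)'\le\kappa\tau^{\kappa-1}\W(c\tau/p).
\]
Integrate from $\tau_1$ to $\tau$, use $y(\tau_1)\le0$, and let $\tau_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
The upper bound is Proposition \ref{Lp} with $p=1/(1-2\kappa)$, since $\theta=\|h\|_{L^1}\le\|h\|_{L^p}$.

For the lower bound let $\bar u(\tau)=\int u\,d\nu_\tau$. Since $\p_\tau(H\,d\mu)=\Delta H\,d\mu$, we have $\bar u'=\int(u_\tau+\langle\nabla f,\nabla u\rangle)\,d\nu_\tau$ almost everywhere. So \eqref{ueq} gives
\[
(\sqrt\tau\,\bar u)'\le-\frac{\W(\tau)}{2\sqrt\tau}.
\]
By \eqref{growth}, $\bar u=\int\ell\,d\nu_\tau-\N-\frac n2$ stays bounded as $\tau\to0$. Hence $\bar u\le-\A_{1/2}$. Jensen's inequality gives
\[
\log\theta\ge-\bar u\ge\A_{1/2}\ge\A_1=\N .
\]

Finally, take $\kappa=\frac13$ in \eqref{main2} and use \eqref{AW}. We obtain
\begin{equation}\label{third}
\log\theta(\tau)\le\W(\sigma)+C(\sigma/\tau)^{1/3}\qquad(\sigma,\tau\in(0,T]).
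\end{equation}
With $\sigma=\tau$ this gives $\theta\le Ce^{\W}\le Ce^{\N}$.
\end{proof}

\section{The monotonicity formula on heat spheres}

We begin by writing the formulae of \cite{N1,EKNT} as an identity which is valid across the cut locus. By \eqref{R}, $\ell\ge-n/6$. Hence for $r\le\sqrt T$,
\begin{equation}\label{depth}
\hat E_r\subset\Big\{\tau\le\frac{e^{1/3}r^2}{4\pi}\Big\}\subset\{\tau<r^2\}.
\end{equation}

\begin{proposition}\label{sphere}
For almost every $r\in(0,\sqrt T]$,
\begin{equation}\label{Jm}
\hat J(r)=1-\m(\hat E_r).
\end{equation}
We take \eqref{Jm} as the definition of $\hat J$ at the remaining radii. Then, for $0\le a<r\le\sqrt T$ and $0<s\le T$,
\begin{gather}
\hat I(a,r)=\frac n{r^n-a^n}\int_a^r\rho^{n-1}\hat J(\rho)\,d\rho,\label{IJ}\\
\theta(r^2)\le\hat J(r)\le\theta(s)+C(s/r^2)^{n/4}.\label{Jtheta}
\end{gather}
\end{proposition}

\begin{proof}
Let $\eta=\hat K^{-1/n}$. Then
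\[
\hat E_r=\{\eta\le r\},\qquad X\eta=\frac\eta n\Q,\qquad|\tilde\nabla\eta|=\frac\eta n|\tilde\nabla\log\hat K| .
\]
By \eqref{growth}, $d^2=O(\tau(1+|\log\tau|))$ on $\hat E_r$, and $\Q$ is integrable there. Moreover $\Q=0$ wherever $\tilde\nabla\eta=0$. So the co-area formula applies, and it gives \eqref{IJ}.

Take $0\le\zeta\in C_c^\infty((0,\sqrt T))$ and $\varphi=\int_\eta^\infty\zeta(r)\,dr$. By \eqref{depth}, $\varphi=0$ at $\tau=T$. By \eqref{growth} and $\theta(0+)=1$, we have $\int\varphi\hat K\,d\mu\to\int\zeta\,dr$ as $\tau\to0$. Thus \eqref{tr2} and the co-area formula give
\begin{align*}
\int\zeta(r)\,\m(\hat E_r)\,dr=\int\varphi\,d\m
&=\int\zeta\,dr-\frac1n\iint\zeta(\eta)\,\eta^{1-n}\Q\,d\mu\,d\tau\\
&=\int\zeta(r)\big(1-\hat J(r)\big)\,dr .
\end{align*}
This proves \eqref{Jm}. The first inequality in \eqref{Jtheta} follows from \eqref{depth} and Lemma \ref{transport}.

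For the second, apply \eqref{tr1} to $\varphi=\tau^{n/4}e^{\ell/2}$. By \eqref{HJ} the gradient terms cancel, and
\[
\int_{\{\tau<s\}}\varphi\,d\m=\int_0^s\frac{\tau^{n/4-1}}2\int_M(n-\ell-\tau R)\,e^{\ell/2}\hat K\,d\mu\,d\tau\le Cs^{n/4}.
\]
Here we used \eqref{R}, $\theta\le1$, and the fact that $(\frac{3n}2-x)e^{x/2}$ is bounded above on $\mathbb R$. Outside $\hat E_r$ we have $\varphi\ge(r^2/4\pi)^{n/4}$. Hence
\[
\hat J(r)-\theta(s)\le\m\big(\{\tau<s\}\setminus\hat E_r\big)\le C(s/r^2)^{n/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The monotonicity, and the inequalities $\hat J(r)\le\hat I(a,r)\le\hat I(0,r)$, follow from \eqref{Jm} and \eqref{IJ}. The lower bounds in \eqref{main1} follow from Theorem \ref{volume} and \eqref{Jtheta}.

For the upper bound let $\sigma=\delta r^2$. Since $\theta\le1$, \eqref{third} implies $\theta(s)\le e^{\W(\sigma)}+C(\sigma/s)^{1/3}$. For $\sqrt\sigma\le\rho\le r$, use \eqref{Jtheta} at radius $\rho$ with $s=\sigma^{2/5}\rho^{6/5}$. As $n\ge2$, this gives
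\[
\hat J(\rho)\le e^{\W(\sigma)}+C(\sigma/\rho^2)^{1/5}.
\]
The same bound holds for $\rho<\sqrt\sigma$, because $\hat J\le1$. Averaging it by \eqref{IJ} bounds $\hat I(0,r)$ as claimed.

(b) By \eqref{per}, the left side equals $\W(r_1^2)-\W(\delta r_2^2)$. Apply the lower bound in \eqref{main1} at $r_1$ and the upper bound at $r_2$.

(c) In either case $\hat J$ is constant on an interval. So $\m$ vanishes on a nonempty open set $U$, which we may take to be disjoint from the cut locus. Off the cut locus put
\[
B=2\Delta\ell-|\nabla\ell|^2+R,\qquad\hat w=\tau B+\ell-n,\qquad\hat S=\Ric+\nabla^2\ell-\frac g{2\tau}.
\]
By \eqref{HJ}, the density of $\m$ there is $-\hat w\hat K/(2\tau)$. Hence $\hat w\le0$, with equality on $U$. The Bochner formula and \eqref{HJ} give
\[
XB=-2|\Ric+\nabla^2\ell|^2+\frac{|\nabla\ell|^2-\Delta\ell}\tau,
\qquad\text{and so}\qquad
X(\sqrt\tau\,\hat w)=-2\tau^{3/2}|\hat S|^2 .
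\]
(Compare the computations in \cite{L}.) Therefore $\hat w$ and $\hat S$ vanish along the whole of each minimizing $\mathcal L$-geodesic that ends in $U$.

These geodesics sweep out an open set. On it, $\hat S=0$ says that the flow of $X$ preserves $\tau^{-1}g$. So $\tau|\Rm|$ is constant along each geodesic, and letting $\tau\to0$ shows that the constant is zero. Thus every time slice with small $\tau$ contains a flat open set. These slices are real analytic \cite{K2}, hence flat. Complete flows with bounded curvature are unique backwards in time \cite{K1}, so the whole flow is flat.
\end{proof}

\section{Densities and local regularity}

\begin{corollary}\label{ancient}
Let $(M,g(t))_{t\le t_0}$ be a complete ancient solution with bounded curvature on compact time intervals. Let $\W_\infty=\lim_{\tau\to\infty}\W(\tau)\in[-\infty,0]$. Then for every $a\ge0$,
\[
\lim_{r\to\infty}\hat J(r)=\lim_{r\to\infty}\hat I(a,r)=\lim_{\tau\to\infty}\theta(\tau)=e^{\W_\infty}.
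\]
Moreover
\[
\lim_{\tau\to\infty}\int\big(\hat K/H-e^{\W_\infty}\big)^2d\nu_\tau=0 .
\]
\end{corollary}

\begin{proof}
In \eqref{main1} let $r\to\infty$ and then $\delta\to0$. This gives the first assertion. By monotone convergence $\A_{1/4}(\tau)\to\W_\infty$. So Proposition \ref{Lp} with $p=2$ gives $\limsup\int h^2d\nu_\tau\le e^{2\W_\infty}$. Now expand the square and use $\int h\,d\nu_\tau\to e^{\W_\infty}$.
\end{proof}

In particular, the asymptotic reduced volume is positive exactly when the Nash entropy is bounded. It does not depend on the base point, since Ma and Zhang \cite{MZ} proved this for $\W_\infty$.

Next let $M$ be closed, and let $g(t)$ be a Ricci flow on $[0,T_*)$ with $T_*<\infty$. Choose base points $(x_i,t_i)$ with $t_i\to T_*$. After passing to a subsequence, their conjugate heat kernels converge smoothly on compact subsets of $M\times[0,T_*)$ to a positive solution $H_*$. Let $\W_*(\tau)$ be the entropy of $H_*$, with $\tau=T_*-t$. It is nonpositive and non-increasing, and $\Theta=\exp\W_*(0+)$ is the entropy density of $H_*$.

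\begin{corollary}\label{singular}
Let $F_i(r)$ be any one of $\hat J(r)$, $\hat I(0,r)$ and $\theta(r^2)$, based at $(x_i,t_i)$. Then
\[
\lim_{r\to0}\liminf_{i\to\infty}F_i(r)=\lim_{r\to0}\limsup_{i\to\infty}F_i(r)=\Theta .
\]
\end{corollary}

\begin{proof}
For each fixed $\tau$, the entropies based at $(x_i,t_i)$ converge to $\W_*(\tau)$. The constant in \eqref{main1} does not depend on $i$. Hence, for small $r$,
\[
e^{\W_*(r^2)}\le\liminf_iF_i(r)\le\limsup_iF_i(r)\le\Theta+C\delta^{1/5}.
\]
Let $\delta\to0$ and $r\to0$.
\end{proof}

The regularity theorem in \cite[\S4]{N1} assumes that $\hat I$ is close to $1$ at every point of a parabolic neighborhood. In our setting one point is enough.

\begin{corollary}\label{reg}
There is $\e_0(n)>0$ with the following property. If $\hat I(0,r)\ge1-\e_0$ for some $r\le\sqrt T$, then $|\Rm|\le(\e_0r)^{-2}$ on $B_{t_0}(x_0,\e_0r)\times[t_0-\e_0^2r^2,t_0]$.
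\end{corollary}

\begin{proof}
Bamler's theorem \cite[Theorem 10.2]{B1} (see \cite[\S1]{CZ} for the statement on complete flows) provides $\e_1(n)>0$ such that $\N(\rho^2)\ge-\e_1$ implies this curvature bound at scale $\e_1\rho$. By \eqref{main1},
\[
e^{\N(\delta r^2)}\ge1-\e_0-C\delta^{1/5}.
\]
Choose first $\delta$ and then $\e_0$ small, depending only on $n$.
\end{proof}

The corresponding statement for $\theta$ is due to Cheng and Zhang \cite{CZ}. Theorem \ref{volume} shows more: the two smallness hypotheses control each other linearly. Indeed, $\A_{1/4}(s)\le(1-2^{-1/4})\W(s/2)$, so \eqref{main2} with $\kappa=\frac14$ gives
\[
\tfrac17\,|\W(c\tau/4)|\le|\log\theta(\tau)|\le|\N(\tau)| .
\]

\section{Further discussions}

We show that the threshold $\frac12$ in Theorem \ref{volume} is optimal. Consider the round sphere $g=2(n-1)(1+\tau)g_{S^n}$, based at $\tau=0$. The function $v=H\operatorname{Vol}(g)$ is the normalized heat kernel of the unit sphere at time $\frac{\log(1+\tau)}{2(n-1)}$. The first eigenvalue of the unit sphere is $n$, so $\|v-1\|_{C^1(g_{S^n})}=O(\tau^{-1/2})$ as $\tau\to\infty$. Therefore
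\begin{align*}
\W&=\frac1{\operatorname{Vol}(g)}\int\Big(\tau\frac{|\nabla v|^2}v-v\log v\Big)d\mu+\frac{n\tau}{2(1+\tau)}+\log\frac{\operatorname{Vol}(g)}{(4\pi\tau)^{n/2}}-n\\
&=\W_\infty+O(\tau^{-1}).
\end{align*}
Here $\W_\infty<0$, since otherwise $\hat J\equiv1$ by \eqref{main1} and the sphere would be flat. For $0<\kappa<1$ it follows that
\[
\lim_{\tau\to\infty}\tau^\kappa\big(\A_\kappa(\tau)-\W_\infty\big)=\kappa\int_0^\infty s^{\kappa-1}\big(\W(s)-\W_\infty\big)\,ds\in(0,\infty).
\]
By \eqref{main2}, $\log\theta-\W_\infty$ decays no faster than $\tau^{-1/2}$, and it is $O(\tau^{-\kappa})$ for every $\kappa<\frac12$. Hence, whatever the constant $\lambda>0$, the inequality $\log\theta(\tau)\le\A_\kappa(\lambda\tau)$ fails for large $\tau$ if $\kappa>\frac12$. Similarly, $\log\theta(\tau)\ge\A_\kappa(\lambda\tau)$ fails for large $\tau$ if $\kappa<\frac12$.

We do not know whether the upper bound holds at the endpoint, that is, whether $\log\theta(\tau)\le\A_{1/2}(\lambda\tau)$ for some $\lambda(n)>0$. We also do not claim that the exponent $\frac15$ in Theorem \ref{main} is optimal. Finally, Ni's monotonicity is a local statement, whereas our estimates use the conjugate heat kernel of a complete flow with bounded curvature. It would be interesting to have a version for incomplete flows.

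\begin{thebibliography}{EKNT}

\bibitem[B1]{B1} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[B2]{B2} R. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem[CMZ]{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang, \emph{Ancient Ricci flows with asymptotic solitons}, arXiv:2106.06904.

\bibitem[CTY]{CTY} A. Chau, L.-F. Tam and C. Yu, \emph{Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011).

\bibitem[CZ]{CZ} L. Cheng and Y. Zhang, \emph{An $\epsilon$-regularity theorem for Perelman's reduced volume}, arXiv:2502.15219.

\bibitem[C]{C} B. Chow et al., \emph{The Ricci flow: techniques and applications}, Parts I--III, Amer. Math. Soc., 2007--2010.

\bibitem[E]{E} K. Ecker, \emph{A local monotonicity formula for mean curvature flow}, Ann. of Math. 154 (2001).

\bibitem[EKNT]{EKNT} K. Ecker, D. Knopf, L. Ni and P. Topping, \emph{Local monotonicity and mean value formulas for evolving Riemannian manifolds}, J. Reine Angew. Math. 616 (2008); arXiv:math/0608470.

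\bibitem[En]{En} J. Enders, \emph{Reduced distance based at singular time in the Ricci flow}, arXiv:0711.0558.

\bibitem[EMT]{EMT} J. Enders, R. M\"uller and P. Topping, \emph{On Type I singularities in Ricci flow}, arXiv:1005.1624.

\bibitem[FG]{FG} E. Fabes and N. Garofalo, \emph{Mean value properties of solutions to parabolic equations with variable coefficients}, J. Math. Anal. Appl. 121 (1987).

\bibitem[FL]{FL} H. Fang and Y. Li, \emph{On the structure of noncollapsed Ricci flow limit spaces}, preprint, 2025.

\bibitem[Gi]{Gi} P. Gianniotis, \emph{Regularity theory for Type I Ricci flows}, arXiv:1704.00198.

\bibitem[HN]{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).

\bibitem[K1]{K1} B. Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010).

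\bibitem[K2]{K2} B. Kotschwar, \emph{A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem[L]{L} J. Lott, \emph{Optimal transport and Perelman's reduced volume}, Calc. Var. Partial Differential Equations 36 (2009).

\bibitem[MZ]{MZ} Z. Ma and Y. Zhang, \emph{Perelman's entropy on ancient Ricci flows}, arXiv:2101.01233.

\bibitem[MM]{MM} C. Mantegazza and R. M\"uller, \emph{Perelman's entropy functional at Type I singularities of the Ricci flow}, J. Reine Angew. Math. 703 (2015).

\bibitem[Na]{Na} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010).

\bibitem[N1]{N1} L. Ni, \emph{Mean value theorems on manifolds}, Asian J. Math. 11 (2007); arXiv:math/0608608.

\bibitem[N2]{N2} L. Ni, \emph{A note on Perelman's LYH inequality}, arXiv:math/0602337.

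\bibitem[P]{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[W]{W} N. A. Watson, \emph{A theory of subtemperatures in several variables}, Proc. London Math. Soc. 26 (1973).

\bibitem[X]{X} G. Xu, \emph{An equation linking $\mathcal W$-entropy with reduced volume}, arXiv:1211.6354.

\bibitem[Ye]{Ye} R. Ye, \emph{On the $l$-function and the reduced volume of Perelman I}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Yo]{Yo} T. Yokota, \emph{On the asymptotic reduced volume of the Ricci flow}, arXiv:0904.0868.

\end{thebibliography}

\end{document}
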